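\documentclass{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{trm}{Theorem}
\newtheorem{lem}[trm]{Lemma}

\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\Un}{\textnormal{Un}}
\newcommand{\inv}{^{-1}}

\title{Group algebras with unitary units satisfying a group identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be an infinite field of characteristic $p\ne 2$ and $G$ a torsion group. We determine when the unitary units of $FG$, for the classical involution, satisfy a group identity, and in particular we prove Hartley's Conjecture for unitary units. We also obtain the classification over finite fields, provided that $G$ is locally finite or has infinitely many $p$-elements.
\end{abstract}

\maketitle

\section{Introduction}

An involution $*$ on an algebra $R$ gives rise to the Lie algebra of anti-symmetric elements $R^-=\{r\in R: r^*=-r\}$ and to the group of unitary units $\Un(R)=\{u\in R: uu^*=u^*u=1\}$. By a theorem of Amitsur, a polynomial identity on $R^-$ forces a polynomial identity on $R$ \cite{A}. One would like to know what a group identity on $\Un(R)$ says about $R$.

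Let $F$ be a field and $G$ a torsion group. Hartley conjectured that $FG$ satisfies a polynomial identity whenever its unit group satisfies a group identity. This was proved in \cite{GSV1} for infinite fields and in \cite{Liu} for finite fields, and the groups that occur were classified in \cite{P2} and \cite{LP}. Laurent polynomial identities on the unit group were considered in \cite{BGR,Ro}. Every involution of $G$ extends linearly to $FG$, the classical one being induced by $g\mapsto g\inv$. For infinite fields of characteristic different from 2, group identities on the symmetric units were settled in \cite{GSV2} for the classical involution and in \cite{GPS} for any involution of $G$; see also \cite{Bo1}.

Less is known for the unitary units. Free subgroups of $\Un(FG)$ were studied in \cite{GoP} for nonabsolute fields, that is, fields which are not algebraic over a finite field. In characteristic zero, the torsion groups for which $\Un(FG)$ satisfies a group identity not vanishing on 2-elements were classified in \cite{GP}. The closest result to ours is in \cite{BDR}: if $F$ is nonabsolute of characteristic different from 2, $G$ is locally finite and $\Un(FG)$ satisfies a group identity, then $FG$ satisfies a polynomial identity, and the groups are described when the prime radical of $FG$ is nilpotent. Nilpotent, locally nilpotent, bounded Engel and solvable unitary groups were investigated in \cite{LSS1,Bo2,LSS2}. To our knowledge, the classification for an arbitrary group identity has remained open, even for locally finite groups over nonabsolute fields.

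Our aim is to solve this problem for all torsion groups over infinite fields of characteristic different from 2, and for a large class of groups over finite fields. A group is called $p$-abelian if its derived subgroup is a finite $p$-group. For $p=0$, a $p$-group is understood to be trivial.

\begin{trm}\label{Main}
Let $F$ be a field of characteristic $p\ne 2$ and $G$ a torsion group. If $F$ is finite, assume moreover that $G$ is locally finite or has infinitely many $p$-elements. Then the unitary units of $FG$ for the classical involution satisfy a group identity if and only if $G$ has a $p$-abelian subgroup of finite index and one of the following holds:
\begin{enumerate}
\item $G$ has a normal $p$-subgroup $P$ of finite exponent such that $\GEN{g\in G/P: g^2\ne 1}$ is abelian.
\item $G$ has a normal $p$-subgroup $P$ of finite exponent such that $G/P$ has an elementary abelian $2$-subgroup of index $2$.
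\item $F$ is finite and $G$ has finite exponent.
\end{enumerate}
In particular, if these units satisfy a group identity then $FG$ satisfies a polynomial identity.
\end{trm}

The same proof handles other involutions and completes the classification begun in \cite{BDR}.

\begin{trm}\label{Other}
Let $F$ be an infinite field of characteristic $p\ne 2$ and $G$ a locally finite group with an involution $*$. Then $\Un(FG)$ satisfies a group identity if and only if $G$ has a $p$-abelian subgroup of finite index and a $*$-invariant normal $p$-subgroup $P$ of finite exponent such that the elements of $F[G/P]^-$ commute.
\end{trm}

The group rings with commuting anti-symmetric elements are listed in \cite{BJPR}. We do not know whether the extra assumption for finite fields in Theorem~\ref{Main} can be removed, and we do not treat characteristic 2.

We follow the idea used by Broche, del R\'{\i}o and Ruiz to classify the group rings with Lie metabelian symmetric elements \cite{BRR}. When an identity is evaluated on group elements, a chosen term has to be cancelled by another one, and so one of finitely many group relations holds. In \cite{BRR} the identity is explicit and the relations are examined one at a time. Here it is not explicit, and we control the relations with a covering argument (Lemma~\ref{Cancellation}) and with an ultrapower (Lemma~\ref{Descent}). Lemma~\ref{Cancellation} is a version with involution of Passman's theorem on generalized polynomial identities \cite[Theorem~5.3.15]{P}, and its proof also relies on his $\Delta$-methods. Identities of this kind were applied to symmetric units in \cite{GSV2}. Power series expansions and the division into cases according to the nilpotent ideals are standard in work on Hartley's Conjecture \cite{GSV1,Liu,BGR}, as are Cayley transforms in work on unitary units.

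\section{Preliminaries and notation}

Throughout, $F$ is a field of characteristic $p\ne 2$ and $G$ is a group with an involution $*$, extended linearly to $FG$. We write $g^h=h\inv gh$, $(g,h)=g\inv h\inv gh$ and $[a,b]=ab-ba$. The space $FG^-$ is spanned by
$$\breve{G}=\{g-g^*:g\in G\}.$$
As $g\mapsto (g^*)\inv$ is an automorphism, characteristic subgroups are $*$-invariant.

Let $\Delta=\Delta(G)$ be the subgroup formed by the elements with finitely many conjugates, and $\Delta^p$ the subgroup generated by the $p$-elements of $\Delta$. We say that $G$ is \emph{FAF} (finite-by-abelian-by-finite) if some subgroup of finite index has finite derived subgroup. Torsion FAF groups are locally finite. The sum of the elements of a finite subgroup $E$ is denoted by $\widehat{E}$. If $N$ is normal in $G$ then $\omega(G,N)$ is the kernel of $FG\to F[G/N]$, which is nilpotent if $N$ is a finite $p$-group.

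The Cayley transform is
$$c(k)=(1+k)(1-k)\inv=1+2k+2k^2+\cdots,$$
where the last expression is used for nilpotent elements and for power series. If $k$ is anti-symmetric and $1-k$ is invertible then $c(k)$ is unitary, with inverse $c(-k)$.

Fix a non-principal ultrafilter on the positive integers, to which the words ``almost all'' refer, and let $\widetilde{G}$ be the corresponding ultrapower of $G$. Finitely many distinct elements of $\widetilde{G}$ have distinct $m$-th coordinates for almost all $m$. Hence $F\widetilde{G}$ embeds, as an algebra with involution, in the ultrapower of $FG$.

Besides standard facts on algebras with a polynomial identity, for which we refer to \cite{Row}, we use the following results.

\begin{trm}\label{Known}
\begin{enumerate}
\item\label{PI} $FG$ satisfies a polynomial identity if and only if $G$ has a $p$-abelian subgroup of finite index \cite[Corollaries~5.3.8 and 5.3.10]{P}.
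\item\label{Semiprime} $FG$ is semiprime if and only if $p=0$ or $G$ has no finite normal subgroup of order divisible by $p$ \cite[Section~4.2]{P}.
\item\label{Radical} If $p>0$, the sum of the nilpotent ideals of $FG$ is nilpotent if and only if $\Delta^p$ is finite \cite[Theorem~8.1.12]{P}.
\item\label{Cover} No group is a finite union of cosets of subgroups of infinite index \cite{N}.
\item\label{BFC} A group whose conjugacy classes have bounded finite size has finite derived subgroup \cite{N}.
\end{enumerate}
\end{trm}

\begin{trm}\label{Commutative}\cite{BP}
For the classical involution, the elements of $FG^-$ commute if and only if $\GEN{g\in G:g^2\ne 1}$ is abelian or $G$ has an elementary abelian $2$-subgroup of index $2$.
\end{trm}

A $p$-abelian subgroup of finite index can always be taken normal and $*$-invariant: replace it by its core $A$ and then by $A\cap A^*$. The next lemma allows us to factor out its derived subgroup.

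\begin{lem}\label{Lift}
If $N$ is a finite solvable $*$-invariant normal subgroup of $G$ then $\Un(FG)\to\Un(F[G/N])$ is surjective.
\end{lem}

\begin{proof}
Using a characteristic series of $N$ we may assume that either $|N|$ is invertible in $F$ or $N$ is a $p$-group. In the first case $F[G/N]$ is the direct factor of $FG$ given by the central symmetric idempotent $\widehat{N}/|N|$. In the second case, any preimage $u$ of a unitary unit is a unit, and $uu^*=1+s$ with $s\in\omega(G,N)$ symmetric and nilpotent. Since $p\ne 2$, the binomial series defines a symmetric element $r=(1+s)^{-1/2}\in 1+\omega(G,N)$, and $ru$ is a unitary preimage.
\end{proof}

\section{Sufficiency condition}

Let $A$ be a normal $p$-abelian subgroup of finite index $n$ in $G$. If $A$ is abelian then $FG$ is a free right $FA$-module of rank $n$, and left multiplication embeds $FG$ in $M_n(FA)$.

Suppose first that $P$ is a $*$-invariant normal $p$-subgroup of finite exponent and that the elements of $F[G/P]^-$ commute. This is the condition of Theorem~\ref{Other} and, by Theorem~\ref{Commutative}, it covers conditions (1) and (2) of Theorem~\ref{Main}. For $u\in\Un(F[G/P])$ the elements $u-u\inv$ and $u^2-u^{-2}$ are anti-symmetric, and
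$$u^2=1+\tfrac12(u-u\inv)^2+\tfrac12(u^2-u^{-2}).$$
So $\Un(F[G/P])$ satisfies $(x^2,y^2)=1$. If $p=0$ we are done.

For $p>0$ we recall, following \cite{P2}, why $\omega(G,P)$ is nil of bounded index. As $\omega(G,A')$ is nilpotent we may assume that $A$ is abelian. Let $B=P\cap A$ have exponent $p^k$. The matrix of an element of $\omega(G,B)$ has entries in $\omega(A,B)$. These entries commute and their $p^k$-th powers are zero, so the $n^2p^k$-th power of the matrix is zero. Moreover $\omega(G,P)$ is nilpotent modulo $\omega(G,B)$, because $P/B$ is a finite $p$-group. Thus there is $m$ with $r^{p^m}=0$ for all $r\in\omega(G,P)$, and $\Un(FG)$ satisfies $(x^2,y^2)^{p^m}=1$.

Suppose now that condition (3) of Theorem~\ref{Main} holds. Then the whole unit group has finite exponent, as in \cite{LP}. Indeed, we may again assume that $A$ is abelian. Choose a power $Q>1$ of $|F|$ such that the exponent of $A$ divides $Q^2-Q$. Every $r\in FA$ satisfies $r^{Q^2}=r^Q$, so the $n^2$ entries of a unit of $FG$ generate a finite ring of bounded order. Hence the orders of the units are bounded.

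\section{Necessary condition}

In 4.1 the group $G$ is arbitrary. From 4.2 on, $w=w(x,y)$ is a fixed non-trivial element of the free group of rank 2 and we assume that $\Un(FG)$ satisfies $w=1$. Two variables suffice, since the free group of countable rank embeds in that of rank 2.

\bigskip
\noindent {\bf 4.1} \underline{Cancellation of terms}
\medskip

For $a,b\in G$ let $S(a,b)=\{g\in G:g^*=agb\}$. We call a subset of $G$ \emph{small} if it is contained in a union of finitely many sets $S(a,b)$ and finitely many cosets of subgroups of infinite index.

\begin{lem}\label{Small}
If $[G:\Delta]=\infty$ then no subgroup of finite index in $G$ is small.
\end{lem}

\begin{proof}
Translates of small sets are small, because $gS(a,b)=S(ag\inv,bg^*)$. So it suffices to exclude that $G=T\cup\bigcup_{i=1}^rS(a_i,b_i)$, with $T$ a finite union of cosets of subgroups of infinite index. Choose $x$ outside all the cosets $a_i\inv a_j\Delta$. If $y\notin T\cup x\inv T$ then for some $i$ and $j$ we have $a_ixyb_i=(xy)^*=y^*x^*=a_jyb_jx^*$, that is,
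$$(a_j\inv a_ix)^y=b_jx^*b_i\inv .$$
This confines $y$ to one coset of the centralizer of $a_j\inv a_ix$, which has infinite index. We have contradicted Theorem~\ref{Known}(\ref{Cover}).
\end{proof}

By a \emph{word} in $x_1,\dots,x_n$ we mean here an expression $g_0\xi_1g_1\cdots\xi_kg_k$, where $g_0,\dots,g_k\in G$, each $\xi_l$ is some $x_i$ or $x_i^*$, and no index $i$ is used twice. The word is \emph{constant} if $k=0$, \emph{full} if $k=n$, and \emph{straight} if it is full and $\xi_l=x_l$ for all $l$. If $f$ is an $F$-linear combination of full words, $f^0$ denotes the sum of its terms with straight words.

\begin{lem}\label{Cancellation}
Let $f$ be a linear combination of full words. If $f$ vanishes on $G^n$ and $f^0$ does not, then $G$ is FAF.
\end{lem}

\begin{proof}
\textbf{Claim}. Suppose that $[G:\Delta]=\infty$. Let $f$ be any linear combination of full words such that $f^0$ does not vanish on $G^n$, and let $\mathcal{W}$ be a finite set of non-constant words. Then there is $\mathbf{b}\in G^n$ with $f(\mathbf{b})\ne 0$ and $u(\mathbf{b})\notin\Delta$ for all $u\in\mathcal{W}$.

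We use induction on $n$, the case $n=0$ being trivial. Let $f^0(a_1,\dots,a_n)\ne 0$. Each word of $f$ has the form $ux_1v$ or $ux_1^*v$, with $u$ and $v$ words in the other variables. Let $f_1$ be the sum of the terms of $f$ whose word is $ux_1v$ with $u$ a constant in $\Delta$. We can sort the straight words according to the coset of $\Delta$ containing their first constant. Thus, after multiplying $f$ on the left by an element of $G$, we may assume that $f_1^0(a_1,\dots,a_n)\ne 0$.

Apply the induction hypothesis to $f_1(a_1,x_2,\dots,x_n)$, with the set formed by the words of $\mathcal{W}$ not involving the index 1 and the non-constant $u$ such that some $ux_1v$ occurs in $f$. We obtain $\mathbf{b}'\in G^{n-1}$ at which all these words take values outside $\Delta$, and with $f_1(a_1,\mathbf{b}')\ne0$. Fix $s$ in the support of $f_1(a_1,\mathbf{b}')$. Let $H$ be the centralizer of the initial constants of the words of $f_1$, a subgroup of finite index. For $h\in H$ we have $f_1(ha_1,\mathbf{b}')=hf_1(a_1,\mathbf{b}')$, and the support of this element contains $hs$.

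Suppose that $\mathbf{b}=(ha_1,\mathbf{b}')$ fails to satisfy the Claim. Then either a word of $\mathcal{W}$ takes a value in $\Delta$, or $hs$ is cancelled by a term of $f-f_1$. This leaves three possibilities.
\begin{itemize}
\item[(a)] A word of $\mathcal{W}$ involving $x_1$ or $x_1^*$ takes a value in $\Delta$. Then $h$ lies in a coset of $\Delta$ determined by that word.
\item[(b)] $hs=u(\mathbf{b}')\,ha_1\,v(\mathbf{b}')$ for a word $ux_1v$ of $f-f_1$. Then $u(\mathbf{b}')\notin\Delta$ and $u(\mathbf{b}')^h$ is prescribed, so $h$ lies in one coset of a centralizer of infinite index.
\item[(c)] $hs=u(\mathbf{b}')\,a_1^*h^*\,v(\mathbf{b}')$ for a word $ux_1^*v$ of $f$. Then $h$ lies in a set $S(a,b)$ determined by that word.
\end{itemize}
So the elements $h\in H$ that fail form a small set, and the Claim follows from Lemma~\ref{Small}.

Now let $f$ be as in the statement. It vanishes on $\widetilde{G}^n$, while $f^0$ does not. By the Claim, $\Delta(\widetilde{G})$ has finite index in $\widetilde{G}$. Let $\Delta_m$ be the set of elements of $G$ with at most $m$ conjugates. Suppose that no $\Delta_m$ has finitely many right translates covering $G$. For each $m$ choose $g_{m,1},g_{m,2},\dots$ in $G$ with $g_{m,i}g_{m,j}\inv\notin\Delta_m$ for $i>j$. The elements $(g_{m,i})_m$ of $\widetilde{G}$, for $i\ge1$, then lie in distinct cosets of $\Delta(\widetilde{G})$, which is impossible.

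Therefore $G=\bigcup_{i=1}^r\Delta_mg_i$ for some $m$ and some $g_i\in G$. Thus $\Delta$ has finite index. It is the union of those $\Delta_mg_i$ with $g_i\in\Delta$, so its conjugacy classes have bounded size. By Theorem~\ref{Known}(\ref{BFC}), $\Delta'$ is finite.
\end{proof}

\medskip
\noindent {\bf 4.2} \underline{The polynomial identity}
\medskip

By the Magnus embedding, $w(1+X_1,1+X_2)-1$ is a non-zero power series over $F$ in the non-commuting variables $X_1,X_2$. Let $\lambda X_{i(1)}\cdots X_{i(d)}$ be a non-zero term of least degree, so that $d\ge 1$. In new non-commuting variables $y_1,\dots,y_d$ put
$$\phi(y_1,\dots,y_d)=w\Big(\prod_{i(j)=1}c(y_j),\prod_{i(j)=2}c(y_j)\Big)-1,$$
with the factors taken in increasing order of $j$. The $i$-th product is $1+2\sum_{i(j)=i}y_j$ plus terms of higher degree. Hence the coefficient of $y_1y_2\cdots y_d$ in $\phi$ is $2^d\lambda\ne 0$.

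For $N\ge 2$ let $\phi_N$ be the polynomial obtained by truncating each factor $c(y_j)^{\pm1}=c(\pm y_j)$ below degree $N$. The coefficient of $y_1\cdots y_d$ is unchanged, and
\begin{equation}\label{Nilpotent}
\phi_N(k_1,\dots,k_d)=0\quad\text{for all } k_j\in FG^- \text{ with } k_j^N=0 .
\end{equation}

Let $t_1,\dots,t_s$ be central symmetric indeterminates. By a \emph{linear form} we mean an element $\ell=\sum_it_ik_i$ with all $k_i$ anti-symmetric. Let $Z$ be the algebra of central symmetric elements of $FG$.

\begin{lem}\label{Specialize}
Let $v=1$ be a group identity of $\Un(FG)$ in $r$ variables, and let $\ell_1,\dots,\ell_r$ be linear forms such that the coefficients of $\ell_j$ lie in a finite dimensional subalgebra $B_j$. Put $\Theta=v(c(\ell_1),\dots,c(\ell_r))-1\in FG[[t_1,\dots,t_s]]$.
\begin{enumerate}
\item\label{Denominator} There is $\delta\in F[t_1,\dots,t_s]$ with constant term $1$ such that $\Phi=\delta\Theta$ is a polynomial with the following property. If $e\in Z$ is an idempotent, $\tau\in(Ze)^s$ and $\delta(\tau)$ is invertible in $Ze$, then $\Phi(\tau)=0$ in $FGe$.
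\item\label{InfiniteField} If $F$ is infinite then $\Theta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_j=\det(1-\ell_j)\det(1+\ell_j)$, computed in the regular representation of $B_j$. By the Cayley--Hamilton Theorem, $\delta_j(1\pm\ell_j)\inv$ are polynomials. So $\Phi$ is a polynomial if $\delta$ is a large power of $\delta_1\cdots\delta_r$. If $\delta(\tau)$ is invertible in $Ze$ then the $e\pm\ell_j(\tau)$ are invertible in $FGe$, and the Cayley transforms of the $\ell_j(\tau)$ lie in $\Un(FGe)$. This group is a direct factor of $\Un(FG)$, so (\ref{Denominator}) follows. In particular $\delta\Phi$ vanishes on $F^s$, which gives (\ref{InfiniteField}).
\end{proof}

\begin{lem}\label{PIInfinite}
Suppose that $F$ is infinite and $G$ is torsion, and that $*$ is classical or $G$ is locally finite. Then $G$ has a $p$-abelian subgroup of finite index.
\end{lem}

\begin{proof}
Every element of $\breve{G}$ lies in the group algebra of a finite subgroup. Thus $\phi(t_1k_1,\dots,t_dk_d)=0$ for all $k_j\in\breve{G}$, by Lemma~\ref{Specialize}(\ref{InfiniteField}). The coefficient of $t_1\cdots t_d$ is $\mu(k_1,\dots,k_d)$, where $\mu\ne0$ is the multilinear part of $\phi$. As $\breve{G}$ spans $FG^-$, the polynomial $\mu$ is an identity of $FG^-$. Now apply Amitsur's Theorem \cite{A} and Theorem~\ref{Known}(\ref{PI}).
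\end{proof}

In the next three lemmas $F$ is finite and $*$ is the classical involution, so that all subgroups are $*$-invariant.

\begin{lem}\label{Coprime}
If $G$ is a locally finite $p'$-group then it has an abelian subgroup of finite index.
\end{lem}

\begin{proof}
Let $E$ be a finite subgroup and let $S=\textnormal{End}_L(M)$ be a simple component of $FE$, with $L$ a finite field. It suffices to show that $\dim_LM\le 2d+3$. Indeed, $FG$ then satisfies a standard identity by the Amitsur--Levitzki Theorem, and Theorem~\ref{Known}(\ref{PI}) applies.

Suppose that $\dim_LM\ge 2d+4$. We construct independent vectors $v_0,\dots,v_d\in M$ and elements $k_j=z_j-z_j^*$, with $z_j\in S$, such that
$$k_j^2=0,\qquad k_jv_j=v_{j-1},\qquad k_jv_i=0 \text{ for } i\ne j\qquad(1\le j\le d).$$
If $S^*\ne S$, take $v_0,\dots,v_d$ in a basis of $M$ and let $z_j$ be the matrix unit sending $v_j$ to $v_{j-1}$. If $S^*=S$ then $*$ is adjoint to a non-degenerate symmetric, alternating or hermitian form $\beta$ on $M$, which we take linear in the second variable. As $L$ is finite, its Witt index is at least $d+1$. So there are dual bases $v_0,\dots,v_d$ and $v_0',\dots,v_d'$ of two totally isotropic subspaces. Put $z_j(x)=\beta(v_j',x)v_{j-1}$. Then $z_j^*$ has image $Lv_j'$ and kernel $v_{j-1}^\perp$. Both $z_j$ and $z_j^*$ annihilate $v_{j-1}$ and $v_j'$, and $z_j^*$ annihilates every $v_i$. Thus the $k_j$ are as required.

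The only monomial in the $k_j$ sending $v_d$ to a non-zero multiple of $v_0$ is $k_1\cdots k_d$. Hence the coefficient of $v_0$ in $\phi_2(k_1,\dots,k_d)v_d$ is $2^d\lambda$, contradicting (\ref{Nilpotent}).
\end{proof}

\begin{lem}\label{Subspaces}
For $1\le j\le d$ let $V_j=a_jFGb_j$, with $a_j,b_j\in FG$. Suppose that there is $N\ge2$ such that $(v-v^*)^N=0$ for all $v\in V_j$ and all $j$. If $V_1V_2\cdots V_d\ne 0$ then $G$ is FAF.
\end{lem}

\begin{proof}
By (\ref{Nilpotent}), the polynomial $\psi=\phi_N(z_1-z_1^*,\dots,z_d-z_d^*)$ vanishes on $V_1\times\dots\times V_d$. Write its monomials as $z_{j_1}^{\epsilon_1}\cdots z_{j_n}^{\epsilon_n}$ with $\epsilon_l\in\{1,*\}$, and delete those for which $V_{j_1}^{\epsilon_1}\cdots V_{j_n}^{\epsilon_n}=0$. The resulting polynomial $\psi_1$ still vanishes, and it still contains $z_1\cdots z_d$. Fix a monomial $z_{j_1}^{\epsilon_1}\cdots z_{j_n}^{\epsilon_n}$ of maximal length in $\psi_1$, with coefficient $\kappa\ne0$.

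Take $v_l\in V_{j_l}^{\epsilon_l}$ for $1\le l\le n$. For $I\subseteq\{1,\dots,n\}$ evaluate $\psi_1$ at $z_j=\sum_{l\in I,\,j_l=j}v_l^{\epsilon_l}\in V_j$, and add the results with signs $(-1)^{n-|I|}$. The products that miss some index $l$ cancel. By the maximality of $n$, each remaining product involves every index exactly once. We get a multilinear identity in the $v_l$ and $v_l^*$, in which $v_1\cdots v_n$ has coefficient $\kappa$.

Write $V_{j_l}^{\epsilon_l}=a_l'FGb_l'$, substitute $v_l=a_l'x_lb_l'$ and expand the constants in the basis $G$. This yields a linear combination $f$ of full words which vanishes on $G^n$, with
$$f^0=\kappa\,a_1'x_1b_1'\cdots a_n'x_nb_n'.$$
Since $V_{j_1}^{\epsilon_1}\cdots V_{j_n}^{\epsilon_n}\ne0$, $f^0$ does not vanish on $G^n$. So Lemma~\ref{Cancellation} applies.
\end{proof}

\begin{lem}\label{PIFinite}
Suppose that $G$ is torsion, and that it is locally finite or has infinitely many $p$-elements. Then $G$ has a $p$-abelian subgroup of finite index.
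\end{lem}

\begin{proof}
Assume first that $G$ is FAF, and let $H$ have finite index with $H'$ finite. Replacing $H$ by $C_H(H')$ we may assume that $H$ is nilpotent. Then $H=H_p\times H_{p'}$, with $H_p$ a $p$-group and $H_{p'}$ a locally finite $p'$-group. By Lemma~\ref{Coprime}, $H_{p'}$ has an abelian subgroup $B$ of finite index. Thus $H_p\times B$ is $p$-abelian of finite index in $G$.

Now assume that $G$ is not FAF. If $I$ is a nilpotent ideal then so is $I+I^*$. Hence Lemma~\ref{Subspaces} applies to $V_j=a_jFG$ with $a_j\in I$, and shows that $I^d=0$. So the sum of all nilpotent ideals is nilpotent, and $\Delta^p$ is finite by Theorem~\ref{Known}(\ref{Radical}).

Let $g$ be a $p$-element of $G$, possibly trivial, and put
$$C=C_G(\Delta^p),\qquad H=C\GEN{g},\qquad K=H\cap\Delta^p,\qquad \Gamma=H/K.$$
The subgroup $H$ has finite index, and $K$ is finite and abelian-by-cyclic. So $\Gamma$ is not FAF, and $\Un(F\Gamma)$ satisfies $w=1$ by Lemma~\ref{Lift}. A finite normal subgroup of $H$ lies in $\Delta$, so its $p$-elements lie in $K$. Therefore $F\Gamma$ is semiprime, by Theorem~\ref{Known}(\ref{Semiprime}).

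Suppose that $\Gamma$ has a subgroup $E$ of order $p$. Every conjugate $a$ of $\widehat{E}$ satisfies $a^*=a$ and $a^2=0$, so $(v-v^*)^2=0$ for $v\in aF\Gamma a$. Let $W$ be the sum of the spaces $aF\Gamma a$. Lemma~\ref{Subspaces}, applied to $\Gamma$, gives $W^d=0$. As $W$ is invariant under conjugation by $\Gamma$, it generates a nilpotent ideal. Thus $\widehat{E}F\Gamma\widehat{E}=0$, which is impossible in a semiprime ring.

Hence $\Gamma$ is a $p'$-group, and in particular $g\in K$. So all the $p$-elements of $G$ lie in the finite group $\Delta^p$. By hypothesis, $G$ is then locally finite. But now $\Gamma$ is FAF by Lemma~\ref{Coprime}, a contradiction.
\end{proof}

\medskip
\noindent {\bf 4.3} \underline{The formal identity}
\medskip

The field and the involution are again arbitrary. We say that an $F$-algebra with involution $R$ has property (C) if
$$w(c(\ell),c(\ell'))=1\quad\text{in } R[[t_1,\dots,t_s]]$$
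for every $s$ and all linear forms $\ell,\ell'$ with coefficients in $R^-$. Comparing coefficients, we see that (C) amounts to a family of polynomial identities on $R^-$. So it is inherited by $*$-invariant subalgebras and by ultrapowers. It is also inherited by quotients by $*$-invariant ideals, because anti-symmetric elements lift when $p\ne2$.

\begin{lem}\label{Formal}
Suppose that $G$ is torsion and has an abelian $*$-invariant normal subgroup $A$ of finite index $n$. If $F$ is infinite or $G$ has infinite exponent, then $FG$ has property \textnormal{(C)}.
\end{lem}

\begin{proof}
As $G$ is locally finite, Lemma~\ref{Specialize} applies to any linear forms $\ell,\ell'$, and it settles the case where $F$ is infinite. Let $F$ be finite, fix $\ell$ and $\ell'$, and take $\delta$ and $\Phi$ as in Lemma~\ref{Specialize}(\ref{Denominator}) for $v=w$. We must show that $\Phi=0$. Let $D$ bound the degrees of $\delta$ and $\Phi$. The substitution $t_i=t^{(D+1)^{i-1}}$ keeps their monomials distinct. So we may regard $\delta$ and $\Phi$ as polynomials in one variable, of degree less than $N=(D+1)^s$. Put $Q=|F|^{(2N)!}$ and $\pi(X)=(X^Q-X)^{N^3}$.

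\textbf{Claim}. $\pi(z)\Phi=0$ for every $z\in Z$.

The ring $F[z]$ is finite. Let $e$ be one of its primitive idempotents, and let $L$ be the residue field of the local ring $F[z]e$. If $|L|\ge 2N$, choose $\tau_1,\dots,\tau_N\in F[z]e$ whose residues are distinct and are not roots of $\delta$. Then $\Phi(\tau_i)=0$ in $FGe$ for all $i$, and the Vandermonde determinant of the $\tau_i$ is invertible. So $e\Phi=0$.

If $|L|<2N$ then $\nu=(z^Q-z)e$ is nilpotent. Take $\tau_i=\nu^i$ for $1\le i\le N$. Each $\delta(\tau_i)$ is invertible, so again $\Phi(\tau_i)=0$. The Vandermonde determinant $\prod_{i<j}(\nu^j-\nu^i)$ is a unit times a power of $\nu$ with exponent at most $N^3$. So $\nu^{N^3}\Phi=0$. Adding over all $e$ proves the Claim.

Let $a\in A$ and let $T$ be a transversal of $A$ in $G$. Then $a$ is a root of the monic polynomial
$$\prod_{g\in T}(X-a^g)(X-(a^g)^*),$$
whose non-leading coefficients $z_1,\dots,z_{2n}$ belong to $Z$. Let $J$ be the ideal of the commutative ring $B=F[z_1,\dots,z_{2n},a]$ generated by the $\pi(z_i)$. Then $\dim B/J\le 2n(\deg\pi)^{2n}$, so $|B/J|\le b$ for a number $b$ independent of $a$. As $a$ is a unit of $B$, we have $a^r-1\in J$ for some $1\le r\le b$.

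Suppose that $\Phi$ has a non-zero coefficient $\alpha$. The Claim gives $a^r\alpha=\alpha$, so the support of $\alpha$ is a union of cosets of $\GEN{a^r}$. Hence the order of $a$ is at most $b$ times the size of this support. Since $a$ was arbitrary, $A$ and $G$ have finite exponent, contrary to the hypothesis.
\end{proof}

\medskip
\noindent {\bf 4.4} \underline{The subgroup $P$}
\medskip

\begin{lem}\label{Modules}
Let $\Gamma$ be a group with involution such that $F\Gamma$ has property \textnormal{(C)}. Let $\Omega$ be an uncountable algebraically closed extension of $F$ with $|\Omega|>|\Gamma|$.
\begin{enumerate}
\item\label{Degree} If $M$ is a finite dimensional simple $\Omega\Gamma$-module, then $\dim M\le2$ and the elements of $\Omega\Gamma^-$ act on $M$ as commuting operators.
\item\label{Sylow} If $p>0$ and $\Gamma$ is finite then $\Gamma$ has a normal Sylow $p$-subgroup.
\item\label{Reduced} If $\Gamma$ has an abelian subgroup of finite index and no non-trivial finite normal $p$-subgroup, then the elements of $F\Gamma^-$ commute.
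\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Degree}) Let $m=\dim M$, let $I$ be the annihilator of $M$ and put $S=\Omega\Gamma/(I\cap I^*)$. Then $S$ is $M_m(\Omega)$ with an orthogonal or symplectic involution, or $M_m(\Omega)\times M_m(\Omega)^{\rm op}$ with the exchange involution. Accordingly, the identity component $U$ of the algebraic group $\Un(S)$ is $SO_m(\Omega)$, $Sp_m(\Omega)$ or $GL_m(\Omega)$.

Substituting $t_i=\lambda_it$ in (C), with $\lambda_i\in\Omega$, we get $w(c(tk),c(tk'))=1$ in $S[[t]]$ for all $k,k'\in S^-$. This is an equality of rational functions of $t$. So $w(c(k),c(k'))=1$ whenever $1\pm k$ and $1\pm k'$ are invertible. Each $u\in U$ with $1+u$ invertible is such a Cayley transform, namely of $(u-1)(u+1)\inv$, and these elements are dense in $U$. Thus $U$ satisfies $w=1$.

The groups $SL_2(\Omega)$ and $PSL_2(\Omega)$ contain non-abelian free subgroups, so $U$ contains neither of them. Hence $U$ is $SO_1$, $SO_2$ or $GL_1$. In each case $m\le2$ and the elements of $S^-$ commute.

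(\ref{Sylow}) The intersection of the kernels of the simple $\Omega\Gamma$-modules is a normal $p$-subgroup. So it suffices to show that each $p$-element $g$ acts trivially on each simple module $M$. If it does not, then $\dim M=2$ and the fixed points of $g$ form a line $\Omega e_1$. As $M$ is simple, the fixed points of some conjugate $g'$ of $g$ form a different line $\Omega e_2$. Since $p$ is odd, $g$ acts on the symmetric square of $M$ as a single Jordan block. Its proper non-zero invariant subspaces there are $\GEN{e_1^2}$ and $\GEN{e_1^2,e_1e_2}$. Likewise those of $g'$ are $\GEN{e_2^2}$ and $\GEN{e_2^2,e_1e_2}$. So the symmetric square is simple of dimension 3, contradicting (\ref{Degree}).

(\ref{Reduced}) If $p>0$ and $E$ is a finite normal subgroup of $\Gamma$, then (\ref{Sylow}) applies to $EE^*$. Its Sylow $p$-subgroup is therefore normal in $\Gamma$, hence trivial. So $\Omega\Gamma$ is semiprime, by Theorem~\ref{Known}(\ref{Semiprime}). It also satisfies a polynomial identity, so it has no non-zero nil ideal. As $|\Omega|>\dim\Omega\Gamma$, its Jacobson radical is nil, hence zero. The same inequality and Kaplansky's Theorem show that its simple modules are finite dimensional over $\Omega$. Now (\ref{Degree}) gives the result.
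\end{proof}

\begin{lem}\label{Descent}
Suppose that $G$ is torsion, that it has an abelian $*$-invariant normal subgroup $A$ of finite index, and that $FG$ has property \textnormal{(C)}. Then $G$ has a $*$-invariant normal $p$-subgroup $P$ of finite exponent such that the elements of $F[G/P]^-$ commute.
\end{lem}

\begin{proof}
If $p=0$ this is Lemma~\ref{Modules}(\ref{Reduced}), so let $p>0$. Every finite subset of $G$ lies in a finite $*$-invariant subgroup. By Lemma~\ref{Modules}(\ref{Sylow}), the $p$-elements of $G$ therefore form a subgroup. For $m\ge1$ put
$$X_m=\{g\in G: g^{p^m}=1 \text{ and } (a,g)^{p^m}=1 \text{ for all } a\in A\},\qquad P_m=\GEN{X_m}.$$
The set $X_m$ is invariant under conjugation and under $g\mapsto(g^*)\inv$. So $P_m$ is a $*$-invariant normal $p$-subgroup.

\textbf{Claim 1}. $P_m$ has finite exponent.

The subgroup $B=\{a\in A:a^{p^m}=1\}$ is contained in $P_m$, and $P_m/B$ centralizes $A/B$. Thus the centre of $P_m/B$ has finite index, and its derived subgroup is finite by Schur's Theorem. Its abelianization has exponent dividing $p^m$. This proves Claim 1.

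Let $O$ be the largest normal $p$-subgroup of $\widetilde{G}$.

\textbf{Claim 2}. If $v=(v_m)_m\in O$ then $v_m\in P_m$ for almost all $m$.

Choose $a_m\in A$ with $(a_m,v_m)^{p^m}\ne1$ if there is such an element, and put $a_m=1$ otherwise. Let $a=(a_m)_m$. Both $v$ and $(a,v)$ belong to $O$, so their orders divide some $p^k$. For almost all $m$ we then have $m\ge k$ and $v_m^{p^k}=(a_m,v_m)^{p^k}=1$. By the choice of $a_m$, this means that $v_m\in X_m$. This proves Claim 2.

The algebra $F[\widetilde{G}/O]$ inherits property (C) from $FG$. The group $\widetilde{G}/O$ has an abelian subgroup of finite index and no non-trivial normal $p$-subgroup. By Lemma~\ref{Modules}(\ref{Reduced}), the elements of $F[\widetilde{G}/O]^-$ commute.

Suppose that no $P_m$ satisfies the conclusion of the lemma. For each $m$ choose $x_m,y_m\in G$ such that $[x_m-x_m^*,y_m-y_m^*]$ is non-zero in $F[G/P_m]$. Put $x=(x_m)_m$ and $y=(y_m)_m$. Then
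$$[x-x^*,y-y^*]=xy+x^*y^*+yx^*+y^*x-xy^*-x^*y-yx-y^*x^*$$
is zero in $F[\widetilde{G}/O]$. So the eight terms split into classes, each contained in one coset of $O$ and with coefficients adding up to zero in $F$. By Claim 2 there is an $m$ such that, within each class, the $m$-th coordinates are congruent modulo $P_m$. The same cancellations then take place in $F[G/P_m]$, contradicting the choice of $x_m$ and $y_m$.
\end{proof}

We can now complete the proofs of Theorems~\ref{Main} and \ref{Other}. Assume the hypotheses of either theorem and that $\Un(FG)$ satisfies $w=1$. By Lemmas~\ref{PIInfinite} and \ref{PIFinite}, $G$ has a $p$-abelian subgroup $A$ of finite index, which we take normal and $*$-invariant. In particular $FG$ satisfies a polynomial identity. If $F$ is finite and $G$ has finite exponent, then condition (3) of Theorem~\ref{Main} holds.

Otherwise we pass to $G/A'$. By Lemma~\ref{Lift}, $\Un(F[G/A'])$ satisfies $w=1$, so $F[G/A']$ has property (C) by Lemma~\ref{Formal}. Lemma~\ref{Descent} provides a $*$-invariant normal $p$-subgroup $P/A'$ of finite exponent such that the elements of $F[G/P]^-$ commute. As $A'$ is a finite $p$-group, $P$ is a $p$-group of finite exponent. This proves Theorem~\ref{Other}. For the classical involution, Theorem~\ref{Commutative} shows that condition (1) or (2) of Theorem~\ref{Main} holds. \qed

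\end{document}
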